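\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{\mathbf{Z}}
\def\N{\mathbf{N}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\P{\mathbf{P}}
\def\X{\mathbf{X}}
\def\Qb{\overline{\mathbf{Q}}}
\def\l{\lambda}
\def\T{{\mathcal T}}
\def\Ind{\mathop{\rm Ind}\nolimits}
\def\sI{s_{\rm in}}
\def\sO{s_{\rm out}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\centerline{\LARGE Singularity confinement is decidable for second order}
\smallskip
\centerline{\LARGE and undecidable for third order difference equations}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Adler, van Moerbeke and Vanhaecke established singularity confinement for a class of difference equations of
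arbitrary order, by exploiting a compatible integrable flow. This paper determines when the property can be decided
without the help of such a structure. For autonomous birational equations of order two with algebraic coefficients,
we give an algorithm that decides it. For order three, no algorithm exists: to each Turing machine we associate an
equation $x_kx_{k+3}=R(x_{k+1},x_{k+2})$, with rational coefficients, whose singularities are all confined if and
only if the machine halts. The existence of a space of initial conditions is undecidable for the same equations. The
first result rests on a maximum principle for heights. For the second, the computation is carried out by a formal
Laurent solution: the orders of its zeros serve as two counters, and the ratio of two leading coefficients serves as
the finite control.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{AMV}, Adler, van Moerbeke and Vanhaecke proved that the recursion relations for unitary matrix integrals,
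found in \cite{AvM}, have the \emph{singularity confinement} property of Grammaticos, Ramani and Papageorgiou
\cite{GRP}. These relations have arbitrarily high order. They admit formal Laurent solutions which blow up at one
site, are finite at the following ones, and keep the maximal number of free parameters. The proof transfers this
behavior from the Toeplitz lattice, a continuous flow that is compatible with the recursion.

When no such flow is available, one computes the Laurent solution site after site and waits for the lost parameters
to come back. If they come back, the singularity is confined. If they have not come back yet, nothing follows,
because confinement can occur arbitrarily late (see \cite{BK} and \cite{McM}). Halburd and Korhonen
\cite[Section 1]{HK} list the question of how one decides whether a singularity is truly confined among the basic
difficulties of the test. We answer this question for autonomous birational equations of every order. We first fix
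the terminology.

\smallskip

An autonomous difference equation
\[
  x_{k+m}=\Phi(x_k,\dots,x_{k+m-1}),\qquad k\in\Z,
\]
with $\Phi$ rational, is \emph{birational} if it can also be solved rationally for $x_k$. It then defines a
birational map $f$ of the phase space $\X=(\P^1)^m$. The definitions that follow apply to any such map, hence also
to systems. For an irreducible hypersurface $D\subset\X$, let $f^n(D)$ be the closure of the image of the generic
point of $D$ under the rational map $f^n$. We call $D$ \emph{singular} if $f(D)$ is not a hypersurface.

Take as initial data a generic point of $D$, displaced transversally by $\l$. This gives a formal Laurent solution
$(x_k(\l))_{k\in\Z}$, depending on $m-1$ parameters besides $\l$. The values at $\l=0$ of $m$ consecutive terms
sweep out the varieties $f^n(D)$. A singular hypersurface is \emph{confined in $n$ steps} ($n>1$) if $f^n(D)$ is
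again a hypersurface, that is, if all $m-1$ parameters have reappeared. The equation has the \emph{singularity
confinement property} if all its singular hypersurfaces are confined.

A \emph{space of initial conditions} is a smooth quasi-projective variety, birational to $\X$, on which $f$ induces
a pseudo-automorphism, i.e., an isomorphism outside subsets of codimension two (see \cite{CC} and \cite{CT}).

A birational equation of order one has no singular hypersurface. For the next two orders the results are as follows.

\begin{theorem}[singularity confinement: order two]\label{thm2}
  There is an algorithm which, given a birational map of $\P^1\times\P^1$ with coefficients in $\Qb$, decides for
  each of its singular curves whether it is confined.
\end{theorem}

\begin{theorem}[singularity confinement: order three]\label{thm3}
  There is an algorithm which associates to each Turing machine $\T$ a function $R\in\Q(w_1,w_2)$ such that the
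  equation
  \begin{equation}\label{eq}
    x_k\,x_{k+3}=R(x_{k+1},x_{k+2}),\qquad k\in\Z,
  \end{equation}
  has the following properties. Let $(x_k(\l))_{k\in\Z}$ be its formal Laurent solution with
  \begin{equation}\label{init}
    x_{-3}=\alpha,\qquad x_{-2}=\tfrac12+\l,\qquad x_{-1}=\beta,
  \end{equation}
  where $\alpha$ and $\beta$ are free parameters.
  \begin{enumerate}
    \item[(1)] The hypersurface $D=\{x_{-2}=\frac12\}$ is singular. Every other singular hypersurface is confined
      in four steps.
    \item[(2)] If $\T$ halts, then $D$ is confined, $x_k(\l)$ has a zero or a pole at $\l=0$ for only finitely
      many $k\in\Z$, and the equation has a space of initial conditions.
    \item[(3)] If $\T$ does not halt, then $D$ is not confined, $x_k(\l)$ has a zero or a pole at $\l=0$ for every
      $k\geq2$, and the equation has no space of initial conditions.
  \end{enumerate}
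\end{theorem}

\begin{corollary}\label{cor}
  The singularity confinement property of birational maps of $(\P^1)^m$ over $\Q$ is decidable if and only if
  $m\leq2$. For scalar equations of order three, no computable function of the equation bounds the number of steps
  in which its confined singularities are confined, and the existence of a space of initial conditions is
  undecidable.
\end{corollary}

In particular, the non-confining equations of order three do not form a recursively enumerable set. No sound
criterion that can be checked mechanically will therefore detect all of them.

It has been known since the example of Hietarinta and Viallet \cite{HV} that confinement does not imply
integrability; see \cite{MWRG} for the second order theory and \cite{Tak} for recent work in higher dimension. Our
results concern confinement itself, and they make no claim about deciding integrability. On the algorithmic side,
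Xie \cite{Xie} showed that dynamical degrees can be computed to any given precision. Bell \cite{Bell} recently
derived from Hilbert's tenth problem an undecidability theorem for return sets of subvarieties under birational
endomorphisms of affine space. That piecewise linear maps can simulate Turing machines goes back to Moore
\cite{Moo}. The orders of vanishing along a singularity evolve by piecewise linear rules, a fact which underlies
the transcendental dynamical degree of Bell, Diller and Jonsson \cite{BDJ}. The difficulty in Theorem \ref{thm3} is
that confinement is a condition on \emph{all} singularities. Each factor inserted in $R$ to steer the computation
creates new singularities, and these must be confined too. Moreover, only three variables are available.

\smallskip

Theorem \ref{thm2} is proved in Section \ref{sec2}. We show that the algebraically stable model of Diller and Favre
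\cite{DF} can be computed, by using height inequalities of the kind introduced by Kawaguchi \cite{Kaw} and Xie
\cite{Xie}.

The proof of Theorem \ref{thm3} passes through a simple bijection of $\Z^3$. Given a finitely supported function
$v=(v_1,v_2):\Z\to\Z^2$ and positive integers $N_1,N_2$, define $T(a,b,s)=(a',b',s')$ by
\begin{equation}\label{auto}
  (a',b')=(a,b)+v(s),\qquad s'=s+N_1[a'<0]-N_2[b'<0],
\end{equation}
where a bracket equals $1$ if the inequality in it holds, and $0$ otherwise. In Section~\ref{sec3} we show that
these automata are universal, in the following sense.

\begin{proposition}\label{propauto}
  From a Turing machine $\T$ one can compute $v,N_1,N_2$, an integer $p\geq2$, and integers $\sI\neq\sO$ with
  $v(\sI)=v(\sO)=0$, such that the following holds for every integer $G_0\geq4p^2$ which is prime to $p!$. Follow
  the orbit of $(G_0-1,-1,\sI)$ under $T$ until $s=\sO$, or forever if this does not happen.
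  \begin{enumerate}
    \item[(1)] Along the orbit $a,b\geq-p$ and $a+b\geq G_0/p-p-2$, and $s$ does not return to~$\sI$.
    \item[(2)] If $\T$ halts, the orbit reaches $(G_0-1,-1,\sO)$.
    \item[(3)] If $\T$ does not halt, $s$ never equals $\sO$, and $a+b$ is unbounded.
  \end{enumerate}
\end{proposition}

In Section \ref{sec4} we glue $R$ from eleven local models. In Section \ref{sec5} we show that eight steps of the
solution (\ref{init}) perform one step of $T$. The integers $a$ and $b$ are read from the orders of the terms, while
$2^s$ is the value at $\l=0$ of the ratio of two consecutive terms. All other singularities are confined at once by
the symmetry $R(1/w_1,1/w_2)=R(w_1,w_2)$. The proof is completed in Section \ref{sec6}.

\section{The second order case}\label{sec2}

In this section $Y$ is a smooth projective rational surface and $f$ is a birational map of $Y$, both defined over
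$\Qb$. We write $\Ind(f)$ for the finite set of points of indeterminacy of $f$. We use two results of Diller and
Favre \cite[Theorems 0.1 and~0.2]{DF}.

First, after finitely many blow-ups $f$ becomes \emph{algebraically stable}: no point of $\Ind(f^{-1})$ has a
forward orbit that meets $\Ind(f)$. The centers of these blow-ups lie on orbits of points of indeterminacy, so they
are defined over $\Qb$.

Second, if the degrees of the iterates of $f$ do not grow exponentially, then either $f$ preserves a fibration, or
an iterate of $f$ is conjugate to an automorphism isotopic to the identity. Such an automorphism descends to $\P^2$
or to a Hirzebruch surface, where it preserves a pencil. In both cases there exist $k\geq1$, a non-constant rational
function $\phi$ and a M\"obius transformation $g$ such that
\begin{equation}\label{pencil}
  \phi\circ f^k=g\circ\phi .
\end{equation}
By the Nullstellensatz, $\phi$ and $g$ can be taken over $\Qb$.

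\subsection{A bound for chains}

A \emph{chain} of length $N\geq0$ is a sequence of distinct points $y_0,\dots,y_N$ of $Y$ such that, for $i<N$, the
map $f$ is a local isomorphism at $y_i$ and $f(y_i)=y_{i+1}$. A chain is determined by its length and by either one
of its ends.

\begin{proposition}\label{chain}
  Given $Y$, $f$ and a finite set $\Sigma\subset Y(\Qb)$, one can compute an upper bound for the length of the
  chains that have both ends in $\Sigma$.
\end{proposition}

\begin{proof}
A chain visits each point at most once. We may therefore enlarge $\Sigma$ by any finite computable set, and consider
only chains whose interior points avoid $\Sigma$. The points within a given number of steps from the ends form a
finite computable set. In particular we may replace $f$ by an iterate.

\smallskip

\emph{Step 1: chains in a given curve $B$, possibly reducible.} Add to $\Sigma$ the singular points of $B$. Add also
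the points $y\in B$ at which $f$ is a local isomorphism with $f(y)\in B$, while a component of $B$ through $y$ is
not mapped into $B$. There are finitely many of these. Each interior point of a chain now lies on a unique
component, and $f$ maps that component onto the component of the next interior point. If the chain is long, these
components are permuted cyclically.

We are thus reduced to the following problem: given an automorphism $g$ of a smooth projective curve and two points
$y,y'$, find the least $n\geq0$, if any, for which $g^n(y)=y'$. This is immediate if $g$ has finite order. Otherwise
an iterate of $g$ is, in a suitable coordinate, $z\mapsto z+1$, or $z\mapsto\mu z$ with $\mu$ not a root of unity,
or a translation of infinite order of an elliptic curve. The only candidate for $n$ is then given by a difference, a
Weil height, or a N\'eron--Tate height.

\smallskip

\emph{Step 2: the case in which (\ref{pencil}) holds.} We may assume that $k=1$ and that $\Sigma$ contains the points
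of indeterminacy of $\phi$. Then $\phi(y_{N-1})=g^{N-2}(\phi(y_1))$. If $\phi(y_1)$ is not periodic for $g$, this
determines $N$, as in Step 1. If it is periodic, the interior of the chain lies in finitely many known members of
the pencil, and Step 1 applies.

\smallskip

\emph{Step 3: the case in which the degrees grow fast.} Fix a very ample divisor $H$, with logarithmic height
$h\geq0$. Put $\deg C=H\cdot C$ for a curve $C$, and $\delta_n=(f^n)^*H\cdot H$. Suppose that
\begin{equation}\label{fast}
  \delta_{2n}\geq6\,\delta_n\qquad\hbox{for some }n\geq1 .
\end{equation}
Blow up $Y$ so that $f^n$ and $f^{-n}$ become morphisms to $Y$, and let $A$ be the sum of the two pull-backs of $H$.
This divisor is nef, and
\[
  A^2=2H^2+2\delta_{2n}>12\,\delta_n=2A\cdot(3H).
\]
By Siu's criterion \cite[Theorem 2.2.15]{Laz}, $A-3H$ is big. A positive multiple of it is therefore linearly
equivalent to an effective divisor $E$, which can be found by searching. Let $B\subset Y$ be a curve that contains
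the image of $E$ and the points that were blown up. Then
\begin{align}
  h(f^ny)+h(f^{-n}y)&\geq3h(y)-c&&\hbox{for }y\in Y(\Qb)\setminus B,\label{hineq}\\
  \deg f^n(C)+\deg f^{-n}(C)&\geq3\deg C&&\hbox{for }C\not\subset B,\label{dineq}
\end{align}
where $C$ is any irreducible curve that is not contracted by $f^{\pm n}$. Here and below the constant $c$ is
computable, because the comparison of heights is effective once the divisors and their sections are given explicitly
\cite[Chapter 2]{BG}.

For each component $C$ of $B$, compute $f^j(C)$ for $j=\pm1,\pm2,\dots$, until one of the following occurs:
\[
  \hbox{(a) $f^j(C)$ is a point;}\qquad\hbox{(b) $f^j(C)=C$;}\qquad\hbox{(c) $\deg f^j(C)>2\deg C$.}
\]
One of them does occur. Otherwise the $f^j(C)$ are distinct curves of bounded degree. Then (\ref{dineq}) applies to
$f^j(C)$ for all large $j$, and $M=\limsup_{j\to\infty}\deg f^j(C)\geq1$ satisfies $2M\geq3M$, which is absurd. In
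case (c), the divisor $(f^j)^*H-2H$ has positive degree on the normalization of $C$, so that
\begin{equation}\label{cineq}
  h(f^jy)\geq2h(y)-c
\end{equation}
at the algebraic points $y\in C$ where $f^j$ is defined. Let $J\geq n$ be a bound for all the $|j|$ that were used.

A chain that meets a curve of type (b) lies in the union of the iterates of that curve, and is covered by Step 1. In
any other chain, let $y$ be a point of maximal height. If $y$ is within $J$ steps from an end, it belongs to a
finite computable set. If not, the maps $f^j$ with $|j|\leq J$ are local isomorphisms at $y$ and send $y$ into the
chain. Then $y$ lies on no curve of type (a), and (\ref{hineq}) or (\ref{cineq}) gives $h(y)\leq c$. The points of
the chain thus have height at most a computable number. They are defined over a fixed number field, so Northcott's
theorem gives a computable bound for their number.

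\smallskip

Finally, if (\ref{fast}) fails for all $n$, then $\delta_{2^i}\leq6^i\delta_1$. The degrees then do not grow
exponentially, and (\ref{pencil}) has a solution. We search in parallel for (\ref{pencil}) and for (\ref{fast}). One
of the two searches ends, and we apply Step 2 or Step 3.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

If $f$ is not algebraically stable on $Y$, take a shortest orbit that leads from $\Ind(f^{-1})$ to $\Ind(f)$. Its
points are distinct, and only the first one lies in $\Ind(f^{-1})$, so it is a chain. By Proposition \ref{chain},
algebraic stability on a given surface is therefore decidable. Running through all sequences of blow-ups of
$\X=\P^1\times\P^1$ over $\Qb$, we find a model $\pi:Y\to\X$ on which $f$ is algebraically stable.

Let $C$ be the strict transform of a singular curve of $\X$. Compute $f(C),f^2(C),\dots$ on $Y$, for as long as
these are exceptional curves of $\pi$. No curve is repeated, since a repetition would force $C$ itself to be
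exceptional. After finitely many steps we thus obtain either a curve that is not exceptional, or a point. In the
first case the singularity is confined. In the second case the point lies in $\Ind(f^{-1})$, so its orbit never
meets $\Ind(f)$. All later images of $C$ are then points, and the singularity is not confined. \qed

\begin{remark}
On the model $Y$, the dynamical degree of $f$ is the spectral radius of $f^*$ on the Picard group. The algebraic
entropy of a second order equation over $\Qb$ can therefore be computed exactly.
\end{remark}

\section{A universal lattice automaton}\label{sec3}

In this section we prove Proposition \ref{propauto}. We pass from Turing machines to reversible counter machines,
from these to networks that act on one integer, and from networks to the automaton (\ref{auto}).

\subsection{Reversible machines and networks}

A \emph{counter machine} has finitely many states and finitely many counters, with values in $\N$. Each instruction
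leads from a state to a state and does one of five things: nothing, adding $1$ to a counter, subtracting $1$ from a
counter, testing that a counter is zero, or testing that it is positive. A test can be passed only if it is true.
The machine is \emph{deterministic} if two instructions that leave the same state are always the two opposite tests
of one counter. It is \emph{reversible} if the same holds for two instructions that enter the same state.

By Minsky \cite{Min}, a Turing machine can be simulated by a deterministic counter machine. By Morita \cite{Mor},
the latter can be simulated, step by step, by a deterministic and reversible one. We use this in the following form:
\emph{from $\T$ one can compute a deterministic reversible counter machine, with two states $q_0$ and $q_1$, whose
run from $q_0$ with zero counters reaches $q_1$ if $\T$ halts, and is infinite and avoids $q_1$ otherwise.}

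We make three normalizations, each of which preserves determinism and reversibility.
\begin{itemize}
  \item No instruction leaves $q_1$. Delete those that do.
  \item No instruction enters $q_0$. To achieve this, take a new counter. Let every return to the old initial state
    pass through an increment and a positivity test of this counter, and enter the old initial state from a new one
    by a zero test.
  \item If $q_1$ is reached, all counters are then zero. Following Bennett \cite{Ben}, attach to $q_1$, by an
    instruction that does nothing, a copy of the machine in which all instructions are inverted. The copy retraces
    the run, and the copy of $q_0$ is the new $q_1$.
\end{itemize}

A \emph{network} consists of gates, whose terminals are called inputs and outputs, and of wires, each of which joins
an output to an input. A positive integer $G$ travels along the wires. There are four kinds of gates.
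\begin{itemize}
  \item A \emph{split} of modulus $r\geq1$ has one input, and outputs $0,\dots,r-1$. It sends $G$ to the output $j$
    for which $r$ divides $G+j$, with the new value $(G+j)/r-j$.
  \item A \emph{merge} of modulus $r$ has inputs $0,\dots,r-1$, and one output. It is the inverse of a split: the
    value $G$ at input $j$ becomes $r(G+j)-j$.
  \item The \emph{start} has only one output, and the \emph{stop} has only one input.
\end{itemize}

Attach distinct primes $p_i$ to the counters, and let $p\geq2$ be at least as large as all of them. Encode the
counter values $c_i$ by $G=G_0\prod p_i^{c_i}$. Each state $q$ is represented by a merge whose output is wired to
the input of a split. For $q_0$ the merge is replaced by the start, and for $q_1$ the split is replaced by the stop.
The merge has modulus $p_i$ if the instructions that enter $q$ increment or test counter $i$, and modulus $1$
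otherwise. The split has modulus $p_i$ if the instructions that leave $q$ decrement or test counter $i$, and modulus
$1$ otherwise.

For a zero test of counter $i$ leading from $q$ to $q'$, wire output $j$ of the split of $q$ to input $j$ of the
merge of $q'$, for $1\leq j<p_i$. For any other instruction, wire output $0$ to input $0$. By determinism and
reversibility, no terminal is used twice. Each unused terminal gets a wire of its own, which leads nowhere.

An increment multiplies $G$ by $p_i$, a decrement divides it by $p_i$, and a test routes it according to its
divisibility by $p_i$ and then restores it. Hence the value $G_0$, issued from the start, follows the run of the
machine. It reaches the stop, with value $G_0$, if $\T$ halts, and it travels forever otherwise. All values on the
wires are at least $G_0/p-p$.

\subsection{Realizing a network by the automaton}

Choose coprime integers $N_1$ and $N_2$, larger than the number of gates and the number of wires. Give the gates
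distinct classes modulo $N_1$, and the wires distinct classes modulo $N_2$. To each terminal assign an integer, its
\emph{cell}, which lies in the class of its gate and in the class of its wire. By the Chinese remainder theorem, the
cells can be put in any prescribed order. We require that
\begin{itemize}
  \item all inputs are smaller than all outputs;
  \item the outputs of a split are, in increasing order, $0,1,\dots,r-1$;
  \item the inputs of a merge are, in increasing order, $r-1,\dots,1,0$.
\end{itemize}
Let $\sI$ and $\sO$ be the cells of the start and of the stop. Define
\[
  v=\left\{\begin{array}{ll}
    (-r,1)&\hbox{at the input of a split of modulus $r$},\\
    (1,-1)&\hbox{at each output of a split},\\
    (-1,1)&\hbox{at each input of a merge},\\
    (r,-1)&\hbox{at the output of a merge of modulus $r$},
  \end{array}\right.
\]
and $v=0$ at all other integers.

The value $G$ on a wire is represented by $(a,b)=(G-1,-1)$, with $s$ in the class of the wire. Then $s$ decreases in
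steps of $N_2$. It meets no other cell until it arrives at the input to which the wire leads. There $s$ stays fixed,
and $v(s)$ is added repeatedly, until $a<0$.

\emph{At a split.} Write $G+j=rn$ with $0\leq j<r$. After $n$ additions, $(a,b)=(-1-j,n-1)$. Now $s$ increases in
steps of $N_1$, and the only cells that it meets are the outputs of this gate. Passing the outputs $0,\dots,j-1$
brings $(a,b)$ to $(-1,n-1-j)$. At output $j$ the counter $a$ becomes non-negative, so $s$ stays there until
$(a,b)=(n-j-1,-1)$. This represents the value $n-j$ on the wire of output $j$.

\emph{At input $j$ of a merge.} After $G$ additions, $(a,b)=(-1,G-1)$. Now $s$ increases in steps of $N_1$. Passing
the inputs $j-1,\dots,0$ brings $(a,b)$ to $(-1-j,G-1+j)$. At the output, $s$ stays fixed for $G+j$ additions, after
which $(a,b)=(r(G+j)-j-1,-1)$. This represents the value $r(G+j)-j$.

So $T$ follows the network. Inside a gate, $a+b$ varies monotonically from the incoming value minus $2$ to the
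outgoing value minus $2$. The integer $s$ is always in the class of the current gate or of the current wire. It
therefore equals $\sI$ only at the beginning, and $\sO$ only when the stop is reached. This proves (1), (2) and the
first half of (3). Finally, $T$ is a bijection and the orbit does not return to its initial point, so its points are
distinct. Since $s$ stays between the smallest and the largest cell, $a+b$ is unbounded on an infinite orbit. This
completes the proof of Proposition~\ref{propauto}. \qed

\section{Construction of the difference equation}\label{sec4}

In this section we construct $R$. Its asymptotic form is prescribed in finitely many directions, and these
prescriptions are glued by rational cut-off functions.

\subsection{Admissible windows}

Let $\nu$ be the order of vanishing along an irreducible hypersurface of $(\P^1)^3$, with local equation $\l$. The
\emph{value} of a function of order $0$ is its restriction to the hypersurface. We write $O(\l^j)$ for a function of
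order at least $j$, and
\[
  \xi\simeq\eta\qquad\hbox{if}\qquad\xi=\eta\,(1+O(\l^2)).
\]
A \emph{window} is a pair $w=(w_1,w_2)$ of algebraically independent rational functions; in the applications, these
are two consecutive terms of a solution. Its \emph{order} is $W=(\nu(w_1),\nu(w_2))$, and we put
$\|W\|=\max|W_i|$. For an integer linear form $h(W)=h_1W_1+h_2W_2$ we write $w^h=w_1^{h_1}w_2^{h_2}$, so that
$\nu(w^h)=h(W)$.

A pair $(\xi,\eta)$ is \emph{free} if the order of every non-zero Laurent polynomial in $\xi,\eta$ is the least
order of its terms. If $\xi$ and $\eta$ do not both have order $0$, the pair is free as soon as the non-trivial
monomials of order $0$ in $\xi,\eta$ have non-constant values. A window is \emph{admissible} if $W\neq0$ and one of
the following holds:
\begin{enumerate}
  \item[(a)] $(w_1,w_2)$ is free;
  \item[(b)] for $(u,\xi)$ equal to $(w_1,w_2)$, $(w_2,w_1)$ or $(w_2/w_1,w_1)$, and for some constant $c>0$, we
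    have $\nu(u-c)=1$ and the pair $(u-c,\xi)$ is free.
\end{enumerate}
In case (b), $W$ lies on a coordinate axis or on the diagonal. If $w$ is admissible, so is $1/w=(1/w_1,1/w_2)$.
Expanding numerator and denominator in the free pair, we see that each non-zero rational function $\Psi$ satisfies
\begin{equation}\label{lin}
  |\nu(\Psi(w))|\leq\kappa\,\|W\|\qquad\hbox{for all admissible windows},
\end{equation}
where $\kappa$ can be computed from the degrees of $\Psi$.

\subsection{The local models}

Take the data of Proposition \ref{propauto}. We encode $(a,b)$ by
\begin{equation}\label{AB}
  A=8(2a+1)+8(2b+1),\qquad B=10(2a+1)+11(2b+1),
\end{equation}
so that
\begin{equation}\label{walls}
  11A-8B=8(2a+1),\qquad 4B-5A=4(2b+1).
\end{equation}
For $a,b\geq0$ the ratio $B/A$ lies between $5/4$ and $11/8$. By Proposition \ref{propauto}(1), we can therefore fix
$G_0$ so large that any two consecutive points $(A,B)$ and $(A',B')$ of the orbit have positive coordinates and
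satisfy
\begin{equation}\label{slopes}
  \frac65\leq\frac{B}{A'},\ \frac{B'}{A'}\leq\frac75 .
\end{equation}
Let $(A_0,B_0)$ correspond to $(a,b)=(G_0-1,-1)$. Then $B_0>3$.

Define a finitely supported function $g:\Q_{>0}\to\Z$ by
\begin{equation}\label{gdef}
  \renewcommand{\arraystretch}{1.4}
  \begin{array}{rcll}
    g(2^s)&=&16v_1(s)+16v_2(s),\qquad&s\neq\sI,\sO,\\
    g(3\cdot2^{-s})&=&20v_1(s)+22v_2(s),&s\in\Z,\\
    g(2^{\sI})&=&A_0+1,\\
    g(2^{\sO})&=&3B_0-A_0-1,
  \end{array}
\end{equation}
and $g=0$ elsewhere. The first two lines are the increments of $A$ and $B$ that correspond to $v(s)$. Put
\begin{align*}
  \rho(u)&=\prod_c(u-c)^{-g(c)},\\
  \tau(w)&=\frac{1+2^{N_1}w_1^{11}w_2^{-8}}{1+w_1^{11}w_2^{-8}}\cdot
           \frac{1+2^{-N_2}w_1^{-5}w_2^{4}}{1+w_1^{-5}w_2^{4}},\\
  \sigma(w)&=\frac{(w_2-2)^6+w_1^5}{(w_2-2)^6+w_1^2}.
\end{align*}
These functions have the following properties; the second one follows from (\ref{walls}).
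\begin{align}
  &\hbox{If $\nu(u-c)=1$, then $\nu(\rho(u))=-g(c)$.}\label{rho}\\
  &\hbox{If $W=(A,B)$ is given by (\ref{AB}), then $\tau(w)\simeq2^{N_1[a<0]-N_2[b<0]}$.}\label{tau}\\
  &\hbox{If $\nu(w_1)>0$ and $\nu(w_2)=\nu(w_2-2)=0$, then $\sigma(w)\simeq1$.}\label{sig0}\\
  &\hbox{If $\nu(w_1)=\nu(w_2-2)=1$, then $\nu(\sigma(w))=3$.}\label{sig1}
\end{align}

Table \ref{models} lists eleven closed cones $C_j\subset\R^2$, each with a model $R_j$. Let $V$ denote the axis
$W_1=0$. The cones $C_j$, their opposites $-C_j$, and $V$ meet each other only at the origin.

\begin{table}[ht]
  \caption{The local models of $R$. The first four cones lie in the positive quadrant. Lines 1--5 run the
  automaton, lines 7 and 8 start it, lines 9--11 stop it, and line 6 is used at both ends.\label{models}}
  \begin{center}
  \renewcommand{\arraystretch}{1.35}
  \begin{tabular}{|c|c|c|}
    \hline
    $j$&cone $C_j$&model $R_j$\\ \hline
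    1&$3/2\leq W_2/W_1\leq5/2$&$w_1^2$\\
    2&$2/5\leq W_2/W_1\leq2/3$&$w_2^4/w_1$\\
    3&$5/7\leq W_2/W_1\leq5/6$&$3w_1^3$\\
    4&$6/5\leq W_2/W_1\leq7/5$&$3w_1^3\,\tau(w)$\\
    5&ray of $(1,1)$&$w_1^3\,\rho(w_2/w_1)$\\ \hline
    6&ray of $(1,0)$&$\sigma(w)$\\ \hline
    7&ray of $(3,-1)$&$w_1w_2^{3-B_0}$\\
    8&ray of $(-1,B_0)$&$2^{\sI+1}w_1^{B_0-3}w_2^2$\\ \hline
    9&ray of $(B_0,1)$&$w_1^2w_2^{3-B_0}$\\
    10&ray of $(1,3)$&$w_1^{B_0-2}w_2$\\
    11&ray of $(3,1)$&$2^{1-\sO}w_2$\\ \hline
  \end{tabular}
  \end{center}
\end{table}

\subsection{Gluing the models}

\begin{proposition}\label{glue}
  One can compute $R\in\Q(w_1,w_2)$ with the following properties.
  \begin{enumerate}
    \item[(1)] $R(1/w)=R(w)$.
    \item[(2)] For an admissible window, $R(w)\simeq R_j(w)$ if $W\in C_j$, and $R(w)\simeq1$ if $W\in V$.
    \item[(3)] $R$ has simple zeros along the lines $w_1=\frac12$ and $w_1=2$. It has no zero or pole along any
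      other line $w_i=c$, with $c\in\C^*$.
  \end{enumerate}
\end{proposition}

\begin{proof}
For each $j$, choose integer linear forms $h_j$ and $h_j'$ which are positive on $C_j\setminus\{0\}$, and such that
the sector $\{h_j\geq0,\,h'_j\geq0\}$ meets the other cones $\pm C_i$ and $V$ only at the origin. Choose them so
that their kernels are neither coordinate axes nor the diagonal. For a positive integer $K$, put
\[
  \theta_j=\frac1{(1+w^{Kh_j})(1+w^{Kh_j'})},\qquad S=\sum_{j=1}^{11}(R_j-1)\,\theta_j,
\]
\[
  \Delta=5-2w_1-2w_1^{-1},\qquad\Omega=w_1^2+w_1^{-2}+w_2^2+w_2^{-2},
\]
and define
\begin{equation}\label{Rdef}
  R=F\,R_0,\qquad F=\frac{\Delta\,\Omega^K}{1+\Delta\,\Omega^K},\qquad R_0(w)=1+S(w)+S(1/w).
\end{equation}
Property (1) is clear.

Let $w$ be admissible, and let $h$ be one of the chosen forms. Then $\nu(1+w^{Kh})=\min(0,Kh(W))$: in case (a) by
freeness, and in case (b) because $h(W)\neq0$. Hence there is a computable $\epsilon>0$, independent of $K$, such
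that
\[
  \nu(\theta_j-1)\geq K\epsilon\|W\|\ \hbox{ if }W\in C_j,\qquad
  \nu(\theta_j)\geq K\epsilon\|W\|\ \hbox{ if $W$ is in one of the other cones.}
\]
Let $\kappa$ be a constant for which (\ref{lin}) holds for $\Delta$ and for all the functions $R_j$ and $R_j-1$. If
$W\in C_j$, it follows that
\[
  \nu\bigl(R_0/R_j-1\bigr)\geq(K\epsilon-2\kappa)\|W\|.
\]
The same estimate holds for $W\in V$, with $R_j$ replaced by $1$. Moreover $\nu(\Omega)=-2\|W\|$; on the diagonal,
in case (b), there is no cancellation because $c>0$. So $\nu(F-1)\geq(2K-\kappa)\|W\|$. This proves (2) for all $K$
beyond a computable bound.

The function $\Delta$ has simple zeros at $w_1=\frac12$ and $w_1=2$. Neither $\Omega$ nor $1+\Delta\Omega^K$
vanishes identically on a line $w_i=c$. To prove (3), it is therefore enough to show that $R_0$ has no zero or pole
along such a line. None of the denominators of the $R_j$ and $\theta_j$ vanishes identically on it. At the two ends
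of the line, the $R_j$ have poles whose orders are bounded independently of $c$ and $K$, while the above estimates
for the $\theta_j$ remain valid. For $K$ beyond a computable bound, $R_0$ thus tends to $1$ on the line $w_1=c$ as
$w_2\to0$. On the line $w_2=c$ it tends to $\sigma(0,c)=1$ as $w_1\to0$, provided that $c\neq2$. The line $w_2=2$
is the image of the line $w_2=\frac12$ under the symmetry of $R_0$.
\end{proof}

\section{The formal Laurent solutions}\label{sec5}

From now on $f$ is the map of $\X=(\P^1)^3$ defined by (\ref{eq}), with $R$ as in Proposition~\ref{glue}. We use
$(x_{-3},x_{-2},x_{-1})$ as coordinates, so that every $x_k$ is a rational function on $\X$. We first treat the
singularities that are confined at once, and then the one that carries the computation.

\subsection{The short patterns}

By Proposition \ref{glue}(1), (2) and by (\ref{sig0}),
\begin{equation}\label{axes}
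  R(w)\simeq1\quad\hbox{if one entry of $w$ has order $0$ and a non-constant value, and }W\neq0.
\end{equation}
In particular, $f$ permutes the six hypersurfaces on which a coordinate is $0$ or $\infty$. On the torus
$(\C^*)^3$, it is a local isomorphism wherever $R(x_{-2},x_{-1})$ is finite and non-zero. The singular hypersurfaces
are therefore exactly the
\[
  D_Z=\overline{\{(x_{-2},x_{-1})\in Z\}},
\]
where $Z$ runs over the irreducible curves of zeros and poles of $R$ in $(\C^*)^2$. Two of them are
$D=\{x_{-2}=\frac12\}$ and $D'=\{x_{-2}=2\}$. By Proposition \ref{glue}(3), both $w_1$ and $w_2$ are non-constant on
all the other curves $Z$.

\begin{proposition}\label{short}
  Let $D_Z\neq D$, let $\nu$ be the order along $D_Z$, and let $e\neq0$ be the order of $R$ along $Z$. Then
  \[
    \nu(x_0)=e,\qquad x_1\simeq1/x_{-2},\qquad x_2\simeq1/x_{-1},\qquad x_3=x_{-3}\,(1+O(\l)).
  \]
  In particular $D_Z$ is confined in four steps, and $f^4(D_Z)$ is the hypersurface on which the first two
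  coordinates lie on the image of $Z$ under $w\mapsto1/w$.
\end{proposition}

\begin{proof}
We have $x_0=R(x_{-2},x_{-1})/x_{-3}$, so $\nu(x_0)=e$. The value of $x_{-1}$ is non-constant, so (\ref{axes})
applies to $(x_{-1},x_0)$ and gives $x_1\simeq1/x_{-2}$. If $D_Z\neq D'$, then (\ref{axes}) also applies to
$(x_0,x_1)$. If $D_Z=D'$, then $e=1$ and $\nu(x_1-\frac12)=1$, while the value of $x_0/(x_1-\frac12)$ depends on
$x_{-3}$. The window $(x_0,x_1)$ is then admissible of type (b), and $R\simeq\sigma\simeq1$ by (\ref{sig0}). In both
cases $x_2\simeq1/x_{-1}$.

By the symmetry of $R$, we have $R(x_1,x_2)=R(1/x_1,1/x_2)$, and the point $(1/x_1,1/x_2)$ differs from
$(x_{-2},x_{-1})$ by $O(\l^2)$. An irreducible equation of $Z$ has order $1$ at the latter point, so its leading
term is the same at both. Hence $R(x_1,x_2)=R(x_{-2},x_{-1})(1+O(\l))$. Dividing by $x_0$ gives the formula for
$x_3$.
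\end{proof}

\subsection{Markers}

In the rest of this section $\nu$ is the order along $D$, so that we deal with the solution (\ref{init}). Consider
three consecutive terms $(x_k,x_{k+1},x_{k+2})$. A Laurent monomial $u$ in these terms is a \emph{marker with value
$c\in\C^*$} if
\begin{itemize}
  \item $t=u-c$ has order $1$;
  \item $u$ is part of a basis $(u,\xi,\eta)$ of the group of Laurent monomials in the three terms, and the values
    of $\xi\,t^{-\nu(\xi)}$ and $\eta\,t^{-\nu(\eta)}$ are algebraically independent over $\C$.
\end{itemize}
The independence does not depend on the choice of $\xi$ and $\eta$. If $u$ is a marker with value $c$, then $1/u$ is
a marker with value $1/c$. A marker records that two free parameters are still present in the leading coefficients.

\begin{lemma}\label{marker}
  Let $u$ be a marker of $(x_k,x_{k+1},x_{k+2})$ with value $c$, and let $w=(x_{k+1},x_{k+2})$.
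  \begin{enumerate}
    \item[(1)] Suppose that $u$ involves $x_k$ and that $W\neq0$. Then $w$ is free. If $R(w)\simeq\gamma w^h$ with
      $\gamma\in\C^*$, write $u\simeq\gamma'u'$ by substituting $\gamma w^h/x_{k+3}$ for $x_k$, where $\gamma'$ is
      a constant and $u'$ is a monomial. Then $u'$ is a marker of $(x_{k+1},x_{k+2},x_{k+3})$, with value
      $c/\gamma'$.
    \item[(2)] Suppose that $(u,\xi)$ is a basis of the monomials in $w$. Then $(u-c,\xi)$ is free, and $u$ is also
      a marker of $(x_{k+1},x_{k+2},x_{k+3})$.
  \end{enumerate}
\end{lemma}

\begin{proof}
(1) A non-trivial monomial in $w$ is not a power of $u$, so it involves $\xi$ or $\eta$. If its order is $0$, its
value is therefore non-constant, and $w$ is free. The substitution identifies the two groups of monomials, up to
constants and factors $1+O(\l^2)$. Thus $u'-c/\gamma'=t\,(1+O(\l))/\gamma'$, and the independence is preserved.

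(2) Use the basis $(u,\xi,x_k)$. The value $\bar\xi$ of $\xi\,t^{-\nu(\xi)}$ is non-constant, so $(t,\xi)$ is free.
Since $R(w)$ is a rational function of $t$ and $\xi$, the value of $R(w)\,t^{-\nu(R(w))}$ is a non-zero element of
$\C(\bar\xi)$. As $x_{k+3}=R(w)/x_k$, the value of $x_{k+3}\,t^{-\nu(x_{k+3})}$ is again transcendental over
$\C(\bar\xi)$.
\end{proof}

\subsection{The long pattern}

We say that the solution is in \emph{position} $(P,Q;c)$ at a given site if three consecutive terms
$(y_{-1},y_0,y_1)$ have orders $(P,Q,Q)$, and $y_1/y_0$ is a marker with value $c$. The terms that follow are
denoted by $y_2,y_3,\dots$.

\begin{proposition}\label{long}
  \begin{enumerate}
    \item[(1)] The terms $x_0,\dots,x_5$ have orders $1,0,3,-1,B_0,B_0$, and $\nu(x_1-2)=1$. At $(x_3,x_4,x_5)$ the
      solution is in position $(-1,B_0;2^{\sI})$.
    \item[(2)] Suppose that the solution is in position $(P,Q;c)$, with $Q,c>0$, and put $P'=P+g(c)$. Suppose that
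      either $(Q,P')\in C_3$, and put $\gamma=3$; or that $(Q,P')\in C_4$ is a point $(A,B)$ of the form (\ref{AB}),
      and put $\gamma=3\cdot2^{N_1[a<0]-N_2[b<0]}$. Then the next four terms have positive order, and four sites
      later the solution is in position $(Q,P';\gamma/c)$.
    \item[(3)] Suppose that the solution is in position $(A_0,B_0;2^{\sO})$. Then $y_2,\dots,y_7$ have orders
      $1,3,1,0,0,0$. Moreover $\nu(y_5-2)=1$, and the values of $y_6$ and $y_7$ are algebraically independent.
  \end{enumerate}
\end{proposition}

\begin{table}[ht]
  \caption{The three parts of the long pattern. Each line gives a window, its order, the cone that contains this
  order, the new term with its order, and a marker of the last three terms with its value. No formula for the new
  term is needed when the marker is a monomial in the window.\label{steps}}
  \begin{center}
  \small
  \renewcommand{\arraystretch}{1.45}
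  \setlength{\tabcolsep}{3.5pt}
  \begin{tabular}{|c|c|c|l|c|c|c|}
    \hline
    window&$W$&cone&new term&order&marker&value\\ \hline
    $(x_{-1},x_0)$&$(0,1)$&$V$&$x_1\simeq1/x_{-2}$&$0$&$x_1$&$2$\\
    $(x_0,x_1)$&$(1,0)$&$C_6$&$x_2$&$3$&$x_1$&$2$\\
    $(x_1,x_2)$&$(0,3)$&$V$&$x_3$&$-1$&$x_1$&$2$\\
    $(x_2,x_3)$&$(3,-1)$&$C_7$&$x_4\simeq x_2x_3^{3-B_0}/x_1$&$B_0$&$x_2x_3^{3-B_0}/x_4$&$2$\\
    $(x_3,x_4)$&$(-1,B_0)$&$C_8$&$x_5\simeq2^{\sI+1}x_3^{B_0-3}x_4^2/x_2$&$B_0$&$x_5/x_4$&$2^{\sI}$\\ \hline
    $(y_0,y_1)$&$(Q,Q)$&$C_5$&$y_2$&$3Q-P'$&$y_1/y_0$&$c$\\
    $(y_1,y_2)$&$(Q,3Q-P')$&$C_1$&$y_3\simeq y_1^2/y_0$&$Q$&$y_3/y_1$&$c$\\
    $(y_2,y_3)$&$(3Q-P',Q)$&$C_2$&$y_4\simeq y_3^4/(y_1y_2)$&$P'$&$y_2y_4/y_3^3$&$c$\\
    $(y_3,y_4)$&$(Q,P')$&$C_3,C_4$&$y_5\simeq\gamma\,y_3^3/y_2$&$P'$&$y_5/y_4$&$\gamma/c$\\ \hline
    $(y_0,y_1)$&$(B_0,B_0)$&$C_5$&$y_2$&$1$&$y_1/y_0$&$2^{\sO}$\\
    $(y_1,y_2)$&$(B_0,1)$&$C_9$&$y_3\simeq y_1^2y_2^{3-B_0}/y_0$&$3$&$y_2^{B_0-3}y_3/y_1$&$2^{\sO}$\\
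    $(y_2,y_3)$&$(1,3)$&$C_{10}$&$y_4\simeq y_2^{B_0-2}y_3/y_1$&$1$&$y_4/y_2$&$2^{\sO}$\\
    $(y_3,y_4)$&$(3,1)$&$C_{11}$&$y_5\simeq2^{1-\sO}y_4/y_2$&$0$&$y_5$&$2$\\
    $(y_4,y_5)$&$(1,0)$&$C_6$&$y_6$&$0$&$y_5$&$2$\\ \hline
  \end{tabular}
  \end{center}
\end{table}

\begin{proof}
The computation is displayed in Table \ref{steps}, and we explain how each line follows from the previous one. The
current marker either involves the term that precedes the window, or it is one of the monomials $w_1,w_2,w_2/w_1$ of
the window, with a positive value. By Lemma \ref{marker}, the window is admissible, of type (a) in the first case
and of type (b) in the second. Proposition \ref{glue}(2) then allows us to replace $R$ by its model. Equation
(\ref{eq}) gives the new term, and Lemma \ref{marker} gives the new marker.

(1) Since $R$ has a simple zero along $w_1=\frac12$, we have $\nu(x_0)=1$. The value of $x_0/\l$ is a non-zero
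function of $\beta$, divided by $\alpha$. So $x_{-2}$ is a marker of $(x_{-2},x_{-1},x_0)$ with value $\frac12$,
which starts the table. In the second line, (\ref{sig1}) gives $\nu(x_2)=3-\nu(x_{-1})=3$. In the third line
$R\simeq1$, so $\nu(x_3)=-\nu(x_0)=-1$. The next two lines are substitutions.

(2) By (\ref{rho}), $\nu(y_2)=3Q-g(c)-P=3Q-P'$. Since $5/7\leq P'/Q\leq7/5$, we have $3/2\leq3-P'/Q\leq5/2$. The
next two windows therefore have their orders in $C_1$ and $C_2$. For the last window, $R\simeq\gamma w_1^3$, by
(\ref{tau}) in the case of $C_4$.

(3) By (\ref{rho}) and (\ref{gdef}), $\nu(y_2)=3B_0-g(2^{\sO})-A_0=1$. The next three lines are substitutions. In
the last line, (\ref{sig1}) gives $\nu(y_6)=3-\nu(y_3)=0$. Now apply Lemma \ref{marker}(2) once more, to the window
$(y_5,y_6)$. Here $\nu(y_5-2)=1$ and $y_6$ has a non-constant value, so $R(y_5,y_6)$ has order $1$, by Proposition
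\ref{glue}(3). Hence $\nu(y_7)=1-\nu(y_4)=0$, and $y_5$ is a marker of $(y_5,y_6,y_7)$. This means that the values
of $y_6$ and $y_7$ are independent.
\end{proof}

\section{Singularity confinement}\label{sec6}

We now assemble the proof of Theorem \ref{thm3}. Part (1) is Proposition \ref{short}.

\subsection{Confinement and halting}

Let $(a,b,s)$ be a point of the orbit in Proposition \ref{propauto}, with $s\neq\sI,\sO$, and let $(a',b',s')$ be
the next one. Let $(A,B)$ and $(A',B')$ be the corresponding points (\ref{AB}). By (\ref{gdef}) and (\ref{slopes}),
Proposition \ref{long}(2) applies twice, first with $C_3$ and then with $C_4$. It yields the succession of positions
\begin{equation}\label{round}
  (A,B;2^s)\ \longrightarrow\ (B,A';3\cdot2^{-s})\ \longrightarrow\ (A',B';2^{s'}).
\end{equation}
The same holds for the first step of the orbit, starting from the position $(-1,B_0;2^{\sI})$, because
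$-1+g(2^{\sI})=A_0$ and $v(\sI)=0$. By Proposition \ref{long}(1), the solution (\ref{init}) thus follows the
automaton, with eight sites for each step.

If $\T$ halts, the solution reaches the position $(A_0,B_0;2^{\sO})$. By Proposition \ref{long}(3), an iterate of
$f$ then maps $D$ onto the hypersurface where the first coordinate equals $2$. So $D$ is confined. We let $L$ be the
index for which $x_L$ is the term $y_5$ of Proposition \ref{long}(3).

If $\T$ does not halt, (\ref{round}) is repeated forever. Then $\nu(x_k)\neq0$ for all $k\geq2$, and these orders
are unbounded. The terms $x_{-2},x_0,x_1$ have the constant values $\frac12,0,2$ at $\l=0$. On every $f^n(D)$ with
$n\geq1$, at least two coordinates are therefore constant, and $D$ is not confined.

\subsection{Counting the singularities}

It remains to control the whole orbit of $D$, in both directions. We do this by Halburd's counting method
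\cite{Hal}. We view $f$ as acting bijectively on the divisorial valuations of $\C(\X)$, among which are the orders
along the hypersurfaces of $\X$. The forward orbit of a hypersurface consists of hypersurfaces and of the
intermediate valuations of the patterns of Section \ref{sec5}.

The degree of a divisor on $\X$ is the sum of its three partial degrees. For $k\geq-2$, let $d_k$ be the degree of
the divisor of zeros of $x_k-c$, which does not depend on $c$. Let $z_k$ be the degree of the hypersurface $E$ with
$f^{k+2}(E)=D$, and put $z_k=0$ if there is no such hypersurface or if $k<-2$. Define $z'_k$ in the same way, with
$D'$ in place of $D$.

Suppose that $x_k$ equals $\frac12$ or $2$ on a hypersurface $E$. Note that $x_k$ is the middle coordinate of
$f^{k+2}$. If $f^{k+2}(E)$ is a hypersurface, it must be $D$ or $D'$. Otherwise we are inside a pattern. Among the
middle coordinates of the intermediate triples of all patterns, only three have a constant value in $\C^*$:
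\begin{itemize}
  \item $x_1$ in the pattern of $D'$, with value $\frac12$;
  \item $x_1$ in the pattern of $D$, with value $2$;
  \item $x_L$ in the pattern of $D$, with value $2$, if $\T$ halts.
\end{itemize}
In all cases the value is taken with multiplicity one. Counting the zeros of $x_k-\frac12$ and of $x_k-2$, we obtain
\begin{equation}\label{count}
  d_k=z_k+z'_{k-3},\qquad d_k=z'_k+z_{k-3}+z_{k-L-2},
\end{equation}
where the last term is absent if $\T$ does not halt.

\subsection{The space of initial conditions}

Suppose that $\T$ halts. Let $\Sigma$ consist of the hypersurfaces of $\X$ and of the finitely many intermediate
valuations of the patterns. Then $f$ maps $\Sigma$ into itself. The hypersurfaces contracted by $f^{-1}$ are those
on which the first two coordinates lie on one of the curves $Z$. Each of them is the end of a pattern, by
Propositions \ref{short} and \ref{long}(3) and the symmetry of $R$. Hence $f$ permutes $\Sigma$. Choose a smooth
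projective variety, with a birational morphism to $\X$, on which all elements of $\Sigma$ are divisors, and remove
from it the exceptional divisors that are not in $\Sigma$. On the resulting variety $f$ permutes the prime divisors,
so it is a pseudo-automorphism.

The orbit of $D$ is not periodic. If it were, $z_k$ would be periodic for $k\geq-2$, non-negative and not
identically zero. By (\ref{count}),
\[
  z'_k-z'_{k-3}=z_k-z_{k-3}-z_{k-L-2}.
\]
Summing over $k\leq n$ would give $z'_n+z'_{n-1}+z'_{n-2}\to-\infty$, which is impossible. The orbit therefore meets
each intermediate valuation at most once. It avoids the six hypersurfaces on which a coordinate is $0$ or $\infty$,
since these are periodic. So $\nu(x_k)=0$ for all but finitely many $k\in\Z$. This proves part (2).

Suppose now that $\T$ does not halt. If $z_k$ vanished for all large $k$, then (\ref{count}) would give
$d_{k+3}=z'_k=d_k$ for all large $k$. This is impossible, since $d_k\geq|\nu(x_k)|$ is unbounded. The backward orbit
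of $D$ thus contains a hypersurface of $\X$ at infinitely many times, while its forward orbit contains none. In
particular, the valuations in this orbit are distinct. Let $U$ be any smooth variety birational to $\X$. Up to
finitely many exceptions, $U$ and $\X$ have the same prime divisors. The orbit of $D$ then contains both valuations
that are divisors of $U$ and valuations that are not, so $f$ is not a pseudo-automorphism of $U$. This proves part
(3), and completes the proof of Theorem \ref{thm3}. \qed

\medskip

\begin{proof}[Proof of Corollary \ref{cor}]
For $m\leq2$, apply Theorem \ref{thm2} to each of the finitely many singular curves. For $m=3$, the negative
statements follow from Theorem \ref{thm3} and the undecidability of the halting problem. Indeed, a computable bound
on the number of steps would allow one to decide whether $D$ is confined by computing finitely many $f^n(D)$. For
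$m>3$, take the product of $f$ with the identity of $(\P^1)^{m-3}$. Its singular hypersurfaces are the products
$D_Z\times(\P^1)^{m-3}$, and each is confined exactly when $D_Z$ is.
\end{proof}

\begin{remark}
The space of initial conditions in Theorem \ref{thm3}(2) is quasi-projective, and we do not claim that it can be
chosen projective. Part (3) excludes both kinds. A second order equation whose coefficients are rational functions
of $k$, such as the first self-dual equation of \cite{AMV}, is an autonomous system in three variables of a special
form. Our two theorems leave open whether confinement is decidable for this intermediate class.
\end{remark}

\end{document}
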